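\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Binary curves of large gonality]{Binary Curves of Genus Five and Large Gonality, without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faber and Grantham showed by exhaustive computation that a curve of genus~5 over $\FF_2$ cannot have gonality~6. We give a short proof from the theorems of Riemann--Roch, Weil, and Torelli. We also recover by hand the rest of their table of maximal point counts for binary curves of given gonality and genus at most~5.
\end{abstract}

\maketitle

\section{Introduction}

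Let $C$ be a curve of genus $g$ over a finite field. Its \textbf{gonality} is the least degree of a nonconstant rational function on $C$ defined over that field. The gonality never exceeds $g+1$, and it limits the number of rational points: over $\FF_2$, a curve of gonality $\gamma$ satisfies
\begin{equation}\label{eq:fibers}
  \#C(\FF_2)\le \gamma\cdot\#\PP^1(\FF_2)=3\gamma .
\end{equation}
Write $N_2(g,\gamma)$ for the supremum of $\#C(\FF_2)$ over curves of genus $g$ and gonality~$\gamma$. In response to a question of van der Geer, Faber and Grantham \cite{FG} determined these numbers for $g\le5$. Their results appear in Table~\ref{tab:values}.

\begin{table}[ht]
\begin{tabular}{c|cccccc}
 $g\ \backslash\ \gamma$ & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
 0 & 3 \\
 1 & & 5\\
 2 & & 6\\
 3 & & 6 & 7 & 0\\
 4 & & 6 & 8 & 5 & 0\\
 5 & & 6 & 8 & 9 & 3 & $-\infty$
\end{tabular}
\medskip
\caption{The values $N_2(g,\gamma)$. No curve exists in the blank positions.}
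\label{tab:values}
\end{table}

The last entry is the theorem that they single out.

\begin{theorem}[Faber--Grantham]\label{thm:main}
Every curve of genus~$5$ over $\FF_2$ has a nonconstant rational function of degree at most~$5$. That is, $N_2(5,6)=-\infty$.
\end{theorem}

The proof in \cite{FG} writes the curve as an intersection of three quadrics and enumerates the possibilities with the help of orthogonal groups. About nine hours of computation produce 38,592 systems of equations, whose points are then inspected. The bound $N_2(5,5)\le3$ comes from the same list. Later work extends the computation to $\FF_3$ and $\FF_4$ \cite{FG2} and tabulates all binary curves of genus~5 \cite{Drag}. Faber, Grantham, and Howe \cite{FGH} treat gonality $g+1$ in every genus, starting from machine-generated lists of zeta functions, but in genus~5 they rely on the earlier enumerations. We know of no previous proof of Theorem~\ref{thm:main} that avoids a computer.

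Our proof uses no equations for the curve. As in \cite{FG,FGH}, we first note that a counterexample has no effective divisor of degree~3. We then add a second constraint: its effective divisors of degree~4 are pairwise inequivalent, so their number is at most the class number. With this constraint, an application of the AM--GM inequality leaves a single zeta function. That zeta function forces the curve to have an involution, and the involution yields a function of degree~4.

Two ingredients are borrowed. The comparison of the class number with the number of effective divisors of degree $g-1$ is familiar from work on non-special divisors, as is inequality \eqref{eq:lower}; see Ballet and Le Brigand \cite[\S3]{BL} and the work of Lachaud--Martin-Deschamps and Niederreiter--Xing on which it builds. The construction of the involution is an explicit case of a method of Howe and Lauter \cite[Thm.~2.2 and Prop.~2.8]{HL}, which \cite{FGH} applies in genus~6.

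Section~\ref{sec:general} recalls the standard facts we need, and Section~\ref{sec:six} proves Theorem~\ref{thm:main}. The later material is needed only for the other entries of the table. Section~\ref{sec:five} replaces the enumeration behind $N_2(5,5)=3$ with a character sum, and Appendix~\ref{sec:rest} checks the remaining values.

Curves are smooth, projective, and geometrically irreducible. Curves, divisors, functions, and forms are defined over $\FF_2$ unless we say otherwise. We write $K$ for a canonical divisor and $\ell(D)$ for the dimension of the Riemann--Roch space of $D$.

\section{Generalities on divisors and Jacobians}\label{sec:general}

Let $C$ be a curve of genus $g$ and gonality $\gamma$. Any divisor $D$ with $\ell(D)\ge2$ has degree at least $\gamma$. By a theorem of F.\,K.~Schmidt, $C$ has divisors of every degree, so Riemann--Roch gives $\gamma\le g+1$.

\begin{lemma}\label{lem:RR}
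Suppose that $g\ge2$. If $C$ has an effective divisor of degree $g-2$, then $\gamma\le g$. If $\gamma=g$, then such a divisor exists.
\end{lemma}

\begin{proof}
For $D$ of degree $g$, Riemann--Roch reads $\ell(D)=\ell(K-D)+1$.
\end{proof}

In particular, $\gamma\le g$ if $g=2$, or if $g\geq 2$ and $C$ has a rational point.

Let $J$ be the Jacobian of $C$, let $h=\#J(\FF_2)$ be the class number, and let $A_n$ be the number of effective divisors of degree $n$. The Frobenius and Verschiebung endomorphisms $F,V$ of $J$ satisfy $FV=VF=2$ and are exchanged by the Rosati involution. We use two classical theorems.

\begin{theorem}[Weil; see \cite{Milne,Serre}]\label{thm:weil}
There is a monic polynomial $H\in\ZZ[x]$ of degree $g$, the \textbf{real Weil polynomial}, with all its roots in $[-2\sqrt2,2\sqrt2]$, such that $F$ has characteristic polynomial $t^gH(t+2/t)$ and
\[
  \sum_{n\ge0}A_nt^n=\frac{t^g\,H(t^{-1}+2t)}{(1-t)(1-2t)}.
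\]
In particular, $H(F+V)=0$, $H(3)=h$, and the roots of $H$ have sum $3-\#C(\FF_2)$.
\end{theorem}

\begin{theorem}[Torelli; see {\cite[Appendice, Th.~3]{LS}}]\label{thm:torelli}
Suppose that $g\ge2$. The map $\iota\mapsto\iota_*$ from automorphisms of $C$ to automorphisms of the polarized Jacobian is injective, and every automorphism of the polarized Jacobian has the form $\pm\iota_*$. Here all automorphisms are defined over the ground field.
\end{theorem}

\section{Curves of genus 5 and gonality 6}\label{sec:six}

Throughout this section, we suppose that $C$ has genus~5 and gonality greater than~5. Lemma~\ref{lem:RR} gives $A_3=0$, and hence $A_1=0$. Thus $a:=A_2$ is the number of closed points of degree~2. The sum of any two of these points is effective of degree~4, and no two distinct effective divisors of degree~4 are linearly equivalent. Therefore
\begin{equation}\label{eq:count}
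  \frac{a(a+1)}2\le A_4\le h .
\end{equation}

\subsection{The zeta function}

\begin{proposition}\label{prop:zeta}
We have $h=4$ and $H(x)=x^5-3x^4-6x^3+18x^2+4x-8$.
\end{proposition}

\begin{proof}
Write $H(x)=h+(x-3)f(x)$ with $f$ of degree~4. For $x=t^{-1}+2t$ we have $(1-t)(1-2t)=t(x-3)$, so Theorem~\ref{thm:weil} gives
\[
  t^4f(x)\equiv 1+at^2+A_4t^4 \pmod{t^5}.
\]
This congruence determines $f$. Since $x^2-4=t^{-2}+4t^2$, we obtain
\begin{equation}\label{eq:H}
  H(x)=h+(x-3)(s^2+as+A_4-8),\qquad s=x^2-4 .
\end{equation}

No root of $H$ exceeds $2\sqrt2$, so $H(2\sqrt2)\ge0$. As $3-2\sqrt2>1/6$, it follows that
\begin{equation}\label{eq:lower}
  6h>8+4a+A_4 .
\end{equation}

Next we bound $h$ from above. The first three power sums of the roots $x_i$ of $H$ do not depend on its constant term, so they agree with those of $(x-3)f(x)$. Because $f$ is even, $\sum x_i=3$ and $\sum x_i^3=27$. Hence
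\[
  \sum (x_i-2)(x_i+1)^2=\sum(x_i^3-3x_i-2)=8>0,
\]
and $H$ has a root $x$ with $2<x\le2\sqrt2$. For this root, $0<s\le4$. Set $b=h-A_4\ge0$. Substituting $A_4=h-b$ in \eqref{eq:H} and solving $H(x)=0$ for $h$ gives
\[
  h=(3-x)(x+2)\cdot\Bigl(s+a-\frac{8+b}{s}\Bigr).
\]
The last factor is positive, since $h$ is. From $x<3$, $(s-4)^2\ge0$, and $s\le 4$, respectively, we get
\[
  (3-x)(x+2)\le\frac56(3-x)(3+x)=\frac56(5-s),\qquad
  \frac8s\ge4-\frac s2,\qquad \frac bs\ge\frac b4 .
\]
The AM--GM inequality now yields
\begin{equation}\label{eq:upper}
  h\le\frac59\Bigl(\frac{15}2-\frac{3s}2\Bigr)\Bigl(\frac{3s}2+a-4-\frac b4\Bigr)
   \le\frac5{36}\Bigl(a+\frac72-\frac b4\Bigr)^2 .
\end{equation}
The quantity being squared is the sum of two positive factors, so $h\le\frac5{36}(a+\frac72)^2$.

For $a\ge3$ this is less than $a(a+1)/2$, contrary to \eqref{eq:count}. For $a=0,1,2$ it gives $h\le1,2,4$, whereas \eqref{eq:count} and \eqref{eq:lower} give $h\ge2,3,4$. So $a=2$ and $h=4$. If $b\ge1$, then \eqref{eq:upper} would give $h\le245/64<4$. Thus $A_4=4$, and \eqref{eq:H} is the stated polynomial.
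\end{proof}

\subsection{The involution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polynomial in Proposition~\ref{prop:zeta} factors as $H=H_2H_3$, where
\[
  H_2=x^2-2x-2,\qquad H_3=x^3-x^2-6x+4 .
\]
Put $S=x^4-7x^2-2x+3$. Then
\[
  S-1=(x^2+2x-1)H_2,\qquad S+1=(x+1)H_3 .
\]
Hence the endomorphism $\sigma=S(F+V)$ of $J$ satisfies $\sigma^2=1$. On the rational $3$-adic Tate module, it acts as $+1$ on the 4-dimensional kernel of $H_2(F+V)$ and as $-1$ on the 6-dimensional kernel of $H_3(F+V)$. It is fixed by the Rosati involution and is its own inverse, so it preserves the polarization. By Theorem~\ref{thm:torelli}, $C$ has an involution $\iota$ with $\iota_*=\pm\sigma$. Let $Y=C/\langle\iota\rangle$. Pullback identifies the rational Tate module of the Jacobian of $Y$ with the subspace fixed by $\iota_*$.

If $\iota_*=\sigma$, then $Y$ has genus~2 and hence gonality~2. So $C$ has a function of degree~4, a contradiction.

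Suppose that $\iota_*=-\sigma$. Then $Y$ has real Weil polynomial $H_3$, so it has $3-1=2$ rational points. Since $C$ has no rational point, the fibers above them are distinct closed points $P=p+\bar p$ and $Q=q+\bar q$ of degree~2, and $\iota$ exchanges the conjugate points in each. The class $d=[p-q]\in J(\FF_4)$ therefore satisfies
\[
  F^2d=d,\qquad Vd=VF^2d=2Fd,\qquad \sigma d=-Fd .
\]
Replacing $F+V$ by $3F$ and $F^2$ by $1$, we find
\[
  0=H(3F)\,d=(93F-89)\,d,\qquad 0=\bigl(S(3F)+F\bigr)d=(21-5F)\,d .
\]
Add seven times the second relation to the first: $58(1+F)d=0$. But $(1+F)d=[P-Q]$ lies in the group $J(\FF_2)$ of order~4, so it is killed by $\gcd(58,4)=2$. Thus $2P\sim2Q$, and again $C$ has a function of degree~4. This contradiction proves the theorem.
\end{proof}

\section{Curves of genus 5 and gonality 5}\label{sec:five}

A curve of gonality at least~3 is not geometrically hyperelliptic, because $\PP^1$ is the only curve of genus~0 over a finite field. We identify such a curve with its canonical image in $\PP^{g-1}$.

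Call a nonzero quadratic form \textbf{determinantal} if it equals $L_1L_4-L_2L_3$ for some linear forms $L_i$. The link between these forms and pencils is classical; compare \cite[Lem.~5.1 and~6.6]{FG}.

\begin{lemma}\label{lem:det}
A canonical curve $C$ of genus $g$ has gonality less than $g$ if and only if a determinantal form vanishes on it.
\end{lemma}

\begin{proof}
If $\deg D\le g-1$ and $\ell(D)\ge2$, then $\ell(K-D)\ge2$. Choose independent sections $s_1,s_2$ of $D$ and $t_1,t_2$ of $K-D$, and take $(L_1,L_2,L_3,L_4)=(s_1t_1,s_1t_2,s_2t_1,s_2t_2)$. The form $L_1L_4-L_2L_3$ vanishes on $C$. It is nonzero because $L_1$ divides neither $L_2$ nor $L_3$.

Conversely, a determinantal form vanishing on $C$ is irreducible, as $C$ lies in no hyperplane. So the $L_i$ are nonzero, and $L_2$ is proportional to neither $L_1$ nor $L_4$. The polar divisor $D$ of the nonconstant function $L_1/L_2=L_3/L_4$ is contained in the canonical divisors cut out by $L_2$ and $L_4$. Hence $\ell(D)\ge2$ and $\ell(K-D)\ge2$, and one of $D$ and $K-D$ has degree at most $g-1$.
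\end{proof}

By Dickson's classification \cite[Ch.~VIII]{Dickson}, every quadratic form over $\FF_2$ is equivalent to $x_1x_2+\dots+x_{2m-1}x_{2m}+E$, where $m\ge0$ and $E$ is $0$, $y^2$, or $y^2+yz+z^2$ in further variables. The character sum $\chi(Q)=\sum_w(-1)^{Q(w)}$ is positive, zero, or negative in these three cases, respectively. Thus a nonzero form in five variables with $\chi(Q)>0$ is determinantal. If $W$ is a 3-dimensional space of quadratic forms in five variables, orthogonality of characters gives
\begin{equation}\label{eq:char}
  \#\{w\in\FF_2^5: Q(w)=0\text{ for all }Q\in W\}=4+\frac18\sum_{0\ne Q\in W}\chi(Q).
\end{equation}

\begin{theorem}\label{thm:55}
$N_2(5,5)=3$.
\end{theorem}

\begin{proof}
Let $C$ have genus~5 and gonality~5. There are 15 quadratic monomials and $\ell(2K)=12$, so a 3-dimensional space $W$ of quadratic forms vanishes on $C$. By Lemma~\ref{lem:det}, $\chi(Q)\le0$ for all nonzero $Q\in W$. So \eqref{eq:char} allows at most three nonzero vectors, and $\#C(\FF_2)\le3$.

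To see that the bound is attained, let $C\subset\PP^4$ be the common zero scheme of
\[
  Q_1=yz+xu+(u+v)^2,\quad Q_2=zx+yv+u^2,\quad Q_3=xy+z(u+v)+v^2 .
\]
For nonzero $(\lambda,\mu,\nu)$ over $\overline{\FF}_2$, consider the alternating bilinear form attached to $Q=\lambda Q_1+\mu Q_2+\nu Q_3$. In the coordinates $(x,y,z,u,v)$, its vector of $4\times4$ Pfaffians is
\[
  r=\bigl(\mu\nu,\ \nu\lambda,\ \lambda\mu,\ (\mu+\nu)^2,\ (\nu+\lambda)^2\bigr).
\]
This vector is nonzero, so it spans the radical. With $e=\lambda+\mu+\nu$, we have $Q_1(r)=\mu\nu e^2+(\lambda+\mu)^4$, and cyclic permutation of $\lambda,\mu,\nu$ gives $Q_2(r)$ and $Q_3(r)$.

If the $dQ_i$ were dependent at a point of $C$, then that point would be one of these $r$, and all $Q_i(r)$ would vanish. If $e=0$, this forces $\lambda=\mu=\nu=0$. So scale to make $e=1$. The equations become
\[
  \mu\nu=(1+\nu)^4,\qquad \nu\lambda=(1+\lambda)^4,\qquad \lambda\mu=(1+\mu)^4 .
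\]
None of $\lambda,\mu,\nu$ can vanish. Adding the equations gives $\mu\nu+\nu\lambda+\lambda\mu=0$, and multiplying them then gives $(\lambda\mu\nu)^2=(\lambda\mu\nu)^4$. So $\lambda,\mu,\nu\in\FF_8$ are the three distinct roots of $t^3+t^2+1$. But the first equation now says $\lambda^{-1}=\nu^{-8}=\nu^{-1}$, which is false. Hence $C$ is a smooth complete intersection, and so a canonical curve of genus~5.

For nonzero $(\lambda,\mu,\nu)\in\FF_2^3$ we have $Q(r)=1$; by symmetry, it suffices to check $(1,0,0)$, $(1,1,0)$, and $(1,1,1)$. A determinantal form in five variables vanishes at a nonzero vector of its radical, namely a common zero of the $L_i$. So no $Q$ is determinantal, and $C$ has gonality at least~5. Also $Q(w+r)=Q(w)+1$, so $\chi(Q)=0$. By \eqref{eq:char}, $C$ has three rational points, and by Lemma~\ref{lem:RR} its gonality is~5.
\end{proof}

\appendix

\section{The other values of $N_2(g,\gamma)$ for $g\le5$}\label{sec:rest}

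These entries need no enumeration in \cite{FG}, and our upper bounds follow the same lines as theirs. We choose examples that can be checked by hand. Like \cite{FG}, we use Serre's theorem \cite{Serre} that the maximum of $\#C(\FF_2)$ in genus $0,1,2,3,4,5$ is $3,5,6,7,8,9$, respectively. Curves of genus~0 and~1 have gonality~1 and~2, so this already gives the first two rows of Table~\ref{tab:values}.

\subsection{Gonality 2}
For $g\ge2$, let $p\in\FF_2[x]$ be irreducible of degree $g+1$. The right side of $y^2+y=(x^2+x)/p(x)$ has $g+1$ simple poles, so this Artin--Schreier cover has genus $g$. It splits over $0$, $1$, and $\infty$. With \eqref{eq:fibers}, this gives $N_2(g,2)=6$.

\subsection{Genus 3 and gonality 4}
Lemma~\ref{lem:RR} gives $N_2(3,4)\le0$. As in \cite{FG}, take Dickson's quartic
\[
  x^4+y^4+z^4+x^2y^2+y^2z^2+z^2x^2+xyz(x+y+z).
\]
Its partial derivatives $yz(y+z)$, $zx(z+x)$, $xy(x+y)$ vanish together only at rational points, and it takes the value~1 at all of those. It therefore defines a canonical curve of genus~3 with no rational point, which has gonality~4 by Lemma~\ref{lem:RR}. Thus $N_2(3,4)=0$.

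\subsection{Genus 4 and gonality at least 4}
A canonical curve of genus~4 lies on a unique quadric. The nonzero quadratic forms in four variables are equivalent to
\[
  x^2,\quad xy,\quad x^2+xy+y^2,\quad xy+z^2,\quad xy+zw,\quad xy+z^2+zw+w^2,
\]
with $7,11,3,7,9,5$ rational points in $\PP^3$, respectively. The last is the only one that is not determinantal. Lemmas~\ref{lem:det} and~\ref{lem:RR} give $N_2(4,4)\le5$ and $N_2(4,5)\le0$.

For the examples, identify $\FF_2^4$ with $\FF_{16}$. After extension of scalars, the linear maps $z_i\colon z\mapsto z^{2^i}$, $i\in\ZZ/4$, form a system of coordinates. For $c\in\FF_{16}^\times$ with $c^5\ne1$, the forms
\[
  Q=z_0z_2+z_1z_3,\qquad G=m_0+m_1+m_2+m_3,\quad\text{where } m_i=c^{2^i}z_iz_{i+1}^2,
\]
are defined over $\FF_2$. We claim that their common zero scheme $C_c$ is smooth. A common zero with a vanishing coordinate has just one nonzero coordinate $z_i$, and there $dQ$ and $dG$ are nonzero multiples of $dz_{i+2}$ and $dz_{i-1}$. At any other common zero, dependence of $dQ$ and $dG$ would make all the $m_i$ equal, whereas $m_1m_3/(m_0m_2)=c^5\ne1$.

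Thus $C_c$ is a canonical curve of genus~4. The rational points of $Q=0$ are the five solutions of $z^5=1$, so $Q$ is not determinantal and $C_c$ has gonality at least~4. At these five points, $G$ equals the trace of $c$ to $\FF_2$. Let $\alpha^4=\alpha+1$. Then $C_\alpha$ has five rational points, and $N_2(4,4)=5$.

The $\FF_4$-points of $Q=0$ have coordinates $(u,v,u^4,v^4)$ with $u,v\in\FF_{16}^\times$ and $u^5=v^5$. At such a point, $\rho=uv^2$ satisfies $\rho^5=1$, and $G=y+y^4$ with $y=c\rho+c^2\rho^3$. For $c=\alpha^7$ and $\rho=1,\alpha^3,\alpha^6,\alpha^9,\alpha^{12}$, we find $y=\alpha,\alpha,\alpha^{14},\alpha^6,\alpha^8$. None of these lies in $\FF_4$, so $C_{\alpha^7}(\FF_4)$ is empty. By Lemma~\ref{lem:RR} this curve has gonality~5, and $N_2(4,5)=0$.

\subsection{Genus 5 and gonality 3}
Let $D$ be a fiber of a map of degree~3 on such a curve. By Riemann--Roch and Clifford's theorem, $|K-D|$ is a basepoint-free net of degree~5. As 5 is prime, it maps the curve birationally onto a plane quintic. The quintic has arithmetic genus~6, so at most one pair of points is identified. Hence $N_2(5,3)\le\#\PP^2(\FF_2)+1=8$.

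Now consider
\[
  f=xyz^3+(x^3+y^3)z^2+(x^4+x^2y^2+y^4)z+x^2y^3+xy^4 .
\]
As a cubic in $z$, it has coprime coefficients. At $(x,y)=(\omega,1)$, with $\omega\in\FF_4\smallsetminus\FF_2$, it becomes $\omega z^3+1$, which is irreducible over $\FF_4$. So $f$ is irreducible. The quintic $f=0$ has a node with rational branches at $(0:0:1)$, and it contains the other six rational points as smooth points. It is therefore geometrically irreducible, and its normalization has eight rational points.

By Serre's theorem, the normalization has genus at least~4. So there is at most one further singular point. Such a point would be rational, so there is none, and the genus is~5. The function $x/y$ has degree~3, and \eqref{eq:fibers} excludes gonality~2. Thus $N_2(5,3)=8$.

\subsection{Optimal curves}
By Serre's theorem there are curves of genus $3,4,5$ with $7,8,9$ rational points, and these numbers cannot be exceeded. Each of these curves has gonality at most its genus. The bounds above and Theorem~\ref{thm:55} leave only the gonalities $3,3,4$, respectively. Hence $N_2(3,3)=7$, $N_2(4,3)=8$, and $N_2(5,4)=9$, which completes Table~\ref{tab:values}.

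\end{document}
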